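# Exact spectral decimation and the order–chaos transition in block-hierarchical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hamiltonians built from identical blocks, without neglecting commutators between scales. For generic connections between the blocks we derive a nonlinear decimation of the density of states with a controlled error, and prove a sharp transition. Below an explicit coupling, the spectrum is a Cantor set of explicit dimension and the level spacings follow a power law with the same exponent. Above it, the density of states is bounded and the levels have Wigner–Dyson statistics. For sparse self-similar connections we prove a general power-law bound. It shows that the chaotic regime predicted by linearized decimation is absent in the extended Sierpinski gasket and the extended square.

## I. INTRODUCTION

Hierarchical lattices are among the few systems without translation symmetry whose spectra can be followed from scale to scale. The Sierpinski gasket has an exact spectral decimation [3,4], and chains with hierarchical hopping or potential have Cantor spectra [5,6]. These solutions depend on special geometry.

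Iliasov, Katsnelson and Yuan [1], continuing their work [2], proposed a method for general block-built graphs. They replaced the unknown decimation by a system of linear maps. If the branches of this system are disjoint, the level spacings follow a power law whose exponent is the dimension of the spectrum. They conjectured that the onset of overlaps is a transition from order to chaos.

Two questions remain. First, the linearization discards commutators and has no error estimate. Second, overlaps need not mean chaos. For a two-level block the linear model is a finite Bernoulli convolution, for which Poisson statistics were conjectured [7].

The closest rigorous work concerns the ultrametric ensemble [8], whose blocks are independent rather than identical. Von Soosten and Warzel [9] proved Poisson statistics at weak coupling. They also proved Wigner–Dyson statistics in the range corresponding to $\delta>b^{-1/4}$ below, assuming a lower bound on the density of states. That ensemble has a bounded mean density of states at every coupling.

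In this article we prove the conjectured transition for identical blocks with generic connections. We obtain the exact critical coupling and the exact exponent, and we assume nothing about the density of states. We also determine what survives of the linearized picture for the sparse graphs of Ref. [1].

Section II defines the models and states the results. Section III derives the decimation equation. Sections IV and V treat the power-law and chaotic regimes. Section VI deals with sparse graphs, and Sec. VII is a summary. The Appendix contains an estimate used in Sec. V.

## II. TENSOR STRUCTURE OF CONNECTIONS

### A. Sparse and generic connections

Let $a$ be the adjacency matrix of a building block with $b\ge2$ sites. Write $a=\sum_\alpha a_\alpha$, where $\alpha=(x,y)$ runs over the $M$ directed edges and $a_\alpha=|x\rangle\langle y|$. The weighted graphs of Ref. [1] are

$$A_0=0,\qquad A_{k+1}=A_k\otimes1+\delta^k\sum_\alpha c_\alpha^{\otimes k}\otimes a_\alpha . \tag{1}$$

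Here $c_\alpha$ is a $b\times b$ matrix of zeros and ones, and $c_{(y,x)}=c_{(x,y)}^T$. Bonds added at step $k$ are said to have level $k$. We let $r$ be the largest number of ones in any $c_\alpha$, so $r=1$ means one bond between neighboring blocks.

Averaging over the ways of connecting blocks turns the last term of Eq. (1) into a single connection matrix tensored with $a$ [1]. The linearization then takes this matrix to commute with the previous scales. We keep the tensor form and take the connection matrix to be generic:

$$H_0=0,\qquad H_{k+1}=H_k\otimes1+\delta^k\,W_k\otimes a,\qquad 0<\delta<1. \tag{2}$$

The $W_k$ are independent matrices from the Gaussian orthogonal ensemble (GOE). Thus $W_k=(X_k+X_k^T)/\sqrt{2b^k}$, where $X_k$ has size $b^k$ and independent standard normal entries. In Eq. (2), $a$ may be any invertible real symmetric matrix. This includes the two-level block and the triangle of Ref. [1].

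If $\lambda_1,\dots,\lambda_b$ are the eigenvalues of $a$, then $H_{k+1}$ is the direct sum of the symmetry sectors

$$H_k+\lambda_i\delta^kW_k,\qquad i=1,\dots,b. \tag{3}$$

Let $\mu_k$ be the normalized eigenvalue counting measure of $H_k$. Almost surely $\sup_k\|W_k\|<\infty$. Weyl's inequality then shows that $\mu_k$ converges to a density of states $\mu$, and that the spectra converge to $\Sigma=\operatorname{supp}\mu$.

### B. Spectral properties

To first order, step $k$ splits a level into $b$ levels at distances of order $q^k$, where $q=\delta/\sqrt b$. A linear decimation would therefore be a branching random walk with shrinking steps [10], of dimension

$$d=\frac{\ln b}{\ln(1/q)}=\frac{\ln b}{\ln(\sqrt b/\delta)} .$$

This argument is only heuristic, because the second-order shifts are also of order $q^k$. Our main result shows that the exponent is nevertheless exact, and that chaos begins when it reaches one. We denote by $\mathcal N_n(s)$ the number of spacings between consecutive levels of $H_n$ that exceed $s$.

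**Theorem 1.** *The following statements hold almost surely.*

*(i) If $\delta<b^{-1/2}$, then $\Sigma$ is a Cantor set with Hausdorff and box dimension $d<1$. There are $C,s_0>0$ such that, for all $n$ and all $q^n\le s\le s_0$,*

$$s^{-d}\,[\ln(1/s)]^{-C}\le\mathcal N_n(s)\le s^{-d}\,[\ln(1/s)]^{C}. \tag{4}$$

*(ii) If $\delta=b^{-1/2}$, then $\Sigma$ has Hausdorff dimension one.*

*(iii) If $\delta>b^{-1/2}$, then $\mu$ has a bounded density $\rho$. For almost every $E$ with $\rho(E)>0$, every sector $H_n+\lambda_i\delta^nW_n$ has GOE statistics at $E$. That is, all correlation functions of the rescaled levels $b^n\rho(E)(E_j-E)$ converge weakly to those of the GOE bulk as $n\to\infty$. The average is over $W_n$ only, with $H_n$ fixed.*

For the sparse graphs we prove the following.

**Theorem 2.** *Suppose that either*

- *$\delta<1/r$, in which case put $\zeta=r\delta$; or*
- *$\delta>r$ and no site has two bonds of level $\ge1$, in which case put $\zeta=r/\delta$.*

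*Let $\bar d=\ln b/\ln(b/\zeta)<1$. In any bounded energy window, $A_n$ has at most $Cs^{-\bar d}$ spacings larger than $s\le1$, uniformly in $n$. The limit points of the spectra in that window form a set of upper box dimension at most $\bar d$.*

*If $r=1$, then for every $\delta>0$ all unfolded spacings are at most $2M/(b-1)$.*

Below, $c$ and $C$ are positive constants. They may depend on the model and the realization, but not on the iteration numbers.

## III. DYNAMICAL SYSTEM FOR THE DENSITY OF STATES

### A. Decimation equation

For a probability measure $\nu$ put $m_\nu(z)=\int d\nu(x)/(x-z)$, with $\operatorname{Im}z>0$. We abbreviate $m_k=m_{\mu_k}$ and $m=m_\mu$. Let $\Delta(\nu,\nu')$ be the uniform distance between distribution functions. Integration by parts gives

$$|m_\nu(z)-m_{\nu'}(z)|\le\pi\Delta(\nu,\nu')/\operatorname{Im}z. \tag{5}$$

Let $\sigma_t$ be the semicircle law of variance $t$, and let $\boxplus$ denote free convolution. We use three published results.

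*Subordination* [11]. The function $\tilde m=m_{\nu\boxplus\sigma_t}$ satisfies

$$\tilde m(z)=m_\nu(\omega),\qquad \omega=z+t\,\tilde m(z). \tag{6}$$

The map $z\mapsto\omega$ is injective, $\operatorname{Im}\omega>t\operatorname{Im}m_\nu(\omega)$, and $|\tilde m|\le t^{-1/2}$.

*Contraction* [12]. One has $\Delta(\nu\boxplus\sigma_t,\nu'\boxplus\sigma_t)\le\Delta(\nu,\nu')$.

*Rigidity* [13]. Fix $p>1$. Let $V$ be any real symmetric $N\times N$ matrix with $\|V\|\le N^p$ and eigenvalue measure $\nu$. Let $W$ be a GOE matrix and $0<t\le N^p$. With probability at least $1-C_pe^{-(\ln N)^2}$, every ordered eigenvalue of $V+\sqrt tW$ lies, up to $N^{-p}$, between the $1/N$-quantiles of $\nu\boxplus\sigma_t$ whose indices differ from its own by $\pm\lfloor(\ln N)^5\rfloor$.

Define the decimation map

$$\Phi_k\nu=\frac1b\sum_{i=1}^b\nu\boxplus\sigma_{t_{k,i}},\qquad t_{k,i}=\lambda_i^2\delta^{2k}.$$

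We apply rigidity to each sector (3), conditionally on $H_k$. The density of $\mu_k\boxplus\sigma_t$ is at most $1/(\pi\sqrt t)$, so for large $p$ the displacement $N^{-p}$ changes its distribution function by less than $1/N$. The Borel–Cantelli lemma gives, almost surely and for all $k\ge1$,

$$\Delta(\mu_{k+1},\Phi_k\mu_k)\le e_k,\qquad e_k=Ck^5b^{-k}. \tag{7}$$

This equation replaces the linear maps of Ref. [1]. Its error amounts to $O(k^5)$ levels out of $b^{k+1}$. By contraction the errors only add, so

$$\Delta(\mu_n,\Phi_{n-1}\cdots\Phi_j\mu_j)\le Ce_j\qquad(n>j\ge1). \tag{8}$$

### B. Bound on the density

Let $K_k$ be the supremum of $\operatorname{Im}m_{\mu_k\boxplus\sigma_t}(z)$ over all $z$ and all $t=t_{k,i}$. Equations (5) and (7) give

$$\operatorname{Im}m_k(\omega)\le K_{k-1}+\pi e_{k-1}/\operatorname{Im}\omega .$$

Take $\omega$ from Eq. (6) and put $y=\operatorname{Im}m_k(\omega)$. Since $\operatorname{Im}\omega>ty$, we get $y^2\le K_{k-1}y+\pi e_{k-1}/t$. Hence $y^2\le K_{k-1}^2+2\pi e_{k-1}/t$. As no $\lambda_i$ vanishes,

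$$K_k^2\le K_{k-1}^2+Ck^5(b\delta^2)^{-k}. \tag{9}$$

The transition at $b\delta^2=1$ comes from this inequality.

By Eq. (6), no $\Phi_l$ increases the supremum of $\operatorname{Im}m_\nu$. So $\Phi_{n-1}\cdots\Phi_k\mu_k$ has density at most $K_k/\pi$. Equation (8) then gives, for every interval $I$ and all $n>k$,

$$\mu_n(I)\le K_k|I|/\pi+Ce_k. \tag{10}$$

The same bound holds for $\mu$.

If $b\delta^2>1$, then $K_k$ is bounded. Letting $k\to\infty$ in Eq. (10) shows that $\mu$ has a bounded density.

## IV. DIMENSION PROPERTIES

### A. Lower bound

Let $b\delta^2\le1$. Equation (9) gives $K_k\le Ck^3(bq)^{-k}$. Using Eq. (10) at step $k-1$, we obtain

$$\mu_n(I)\le Ck^5b^{-k}\qquad\text{for }|I|\le2q^k,\quad 1\le k\le n. \tag{11}$$

The same holds for $\mu$. Since $b^{-k}=q^{kd}$, the mass distribution principle gives $\dim_H\Sigma\ge d$. At the critical point $d=1$, which proves Theorem 1(ii).

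### B. Upper bound

Now let $b\delta^2<1$, so that $bq<1$. The perturbation at step $k$ has norm of order $\delta^k$. We show that it moves the spectrum by at most

$$\eta_k=k^6q^k .$$

Put $\Gamma_x=(|H_k-x|+\eta_k)^{-1/2}$, so that $\|\Gamma_x\|^2\le1/\eta_k$. Divide the levels into the shells $q^{l+1}<|E-x|\le q^l$, with an innermost part $|E-x|\le q^k$. Equation (11) gives

$$\operatorname{tr}\Gamma_x^2\le Cb^k\sum_{l=1}^kl^5(bq)^{-l}\le Ck^5q^{-k}. \tag{12}$$

The matrix $\Gamma_x$ is independent of $X_k$. Chevet's inequality [15] bounds the conditional mean of $\|\Gamma_xX_k\Gamma_x\|$ by $C\|\Gamma_x\|(\operatorname{tr}\Gamma_x^2)^{1/2}$. This norm is Lipschitz in $X_k$ with constant $\|\Gamma_x\|^2$. By Gaussian concentration, outside an event of probability $e^{-k^2/2}$,

$$\delta^k\|\Gamma_xW_k\Gamma_x\|\le Cq^k\left[\|\Gamma_x\|(\operatorname{tr}\Gamma_x^2)^{1/2}+k\|\Gamma_x\|^2\right].$$

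The grid $\eta_k\mathbb Z\cap[-k,k]$ has only exponentially many points. So almost surely this bound holds at all of them for large $k$. By Eq. (12), its right side is at most $Ck^{-1/2}$.

Let $|E|\le k-1$, and suppose that $E$ is at distance at least $\eta_k$ from $\operatorname{spec}H_k$. For the nearest grid point $x$ we have $|H_k-x|+\eta_k\le3|H_k-E|$. Therefore

$$\left\||H_k-E|^{-1/2}\,\lambda_i\delta^kW_k\,|H_k-E|^{-1/2}\right\|\le Ck^{-1/2}<1,$$

and $E$ is not an eigenvalue of any sector (3).

The norms $\|H_k\|$ are bounded. Hence, for large $k$, $\operatorname{spec}H_{k+1}$ lies within $\eta_k$ of $\operatorname{spec}H_k$. Summing over the steps, $\Sigma$ and every $\operatorname{spec}H_n$ with $n\ge k$ lie within $C\eta_k$ of the $b^k$ levels of $H_k$.

Let $\ell_n(s)$ be the length of the $s$-neighborhood of $\operatorname{spec}H_n$, and put $L=\ln(1/s)$. Choosing $k$ with $q^k\le s<q^{k-1}$ gives, for small $s$,

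$$\ell_n(s)\le Cs^{1-d}L^6. \tag{13}$$

For $n<k$ this follows simply by counting levels. The same bound holds for $\Sigma$, so its Hausdorff and box dimensions both equal $d$.

The set $\Sigma$ contains no interval because $d<1$. It has no isolated point because, by Eq. (11), $\mu$ has no atoms. Thus it is a Cantor set.

### C. Level spacings

If $w$ runs over the spacings of $H_n$, then

$$\ell_n(s)=2s+\sum_w\min(w,2s).$$

Hence $\mathcal N_n(s)\le\ell_n(s)/s$, and Eq. (13) gives the upper bound in Eq. (4). The same identity shows that the spacings $w\le s$ have total length at most $\ell_n(s)$. So for $u>s$,

$$\ell_n(u)\le2u\,[1+\mathcal N_n(s)]+\ell_n(s). \tag{14}$$

Let $u\ge q^n$ be small, and take a maximal set of levels at mutual distances greater than $2u$. The intervals of radius $2u$ around these levels cover the spectrum. By Eq. (11) there are at least $cu^{-d}[\ln(1/u)]^{-5}$ of them. Therefore

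$$\ell_n(u)\ge cu^{1-d}[\ln(1/u)]^{-5}.$$

Choose $u=sL^{12/(1-d)}$. Then $\ell_n(u)\ge cs^{1-d}L^7$, which exceeds $2\ell_n(s)$ for small $s$. Equation (14) now gives $1+\mathcal N_n(s)\ge cu^{-d}L^{-5}$. This is the lower bound in Eq. (4), and Theorem 1(i) is proved.

## V. CHAOTIC REGIME

Let $b\delta^2>1$. To apply the universality theory of Dyson Brownian motion, we need a lower bound on the density of $H_n$ at energy scales far below $\delta^{2n}$. We first find one iteration at which the density is nearly constant near $E$. We then show that this property persists, following the idea of propagating lower bounds in Ref. [9].

Fix $\gamma\in(1/b,\delta^2)$ and $\kappa\in(0,1)$ with $b^{-\kappa}<\gamma$. Put

$$g_k=\gamma^k,\qquad h_k=\delta^{(1+\kappa)k},$$

$$Q(h,g)=\{z:\ |\operatorname{Re}z-E|\le h,\ g\le\operatorname{Im}z\le h\}.$$

In the sequence $e_k,\ g_k,\ \delta^{2k},\ h_k$, each scale is exponentially smaller than the next.

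Equations (5)–(7) give

$$\Big|m_{n+1}(z)-\frac1b\sum_im_n(\omega_i)\Big|\le\frac{\pi e_n}{\operatorname{Im}z},\qquad \omega_i=z+t_{n,i}\,m_n(\omega_i). \tag{15}$$

The measures $\mu_n\boxplus\sigma_{t_{n,i}}$ have uniformly bounded densities. Consequently,

$$|\omega_i-z|\le C\delta^{2n}\ln(2+1/\operatorname{Im}z). \tag{16}$$

### A. A regular initial scale

For almost every $E$ the limit $m_*=m(E+i0)$ exists, and $\operatorname{Im}m_*=\pi\rho(E)$. We claim that, for almost every $E$,

$$\sup_{z\in Q(h_k,g_k)}|m_k(z)-m_*|\to0\qquad(k\to\infty). \tag{17}$$

First consider the point $z_k=E+ih_k$. For $n\ge k$ and $\operatorname{Im}\omega\ge h_k$, Sec. III B gives

$$|m_n'(\omega)|\le\operatorname{Im}m_n(\omega)/\operatorname{Im}\omega\le C/h_k .$$

Equations (15) and (16) then give

$$|m_{n+1}(z_k)-m_n(z_k)|\le C(e_n+k\delta^{2n})/h_k .$$

The sum over $n\ge k$ tends to zero. Since $m(z_k)\to m_*$, we obtain $m_k(z_k)\to m_*$.

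It remains to bound the oscillation of $m_k$ on the box. Let $j=\lceil\kappa k\rceil$, and let $f_k$ be the Stieltjes transform of $\Phi_{k-1}\cdots\Phi_j\mu_j$. By Eqs. (5) and (8), $|m_k-f_k|\le Ce_j/g_k$ on the box, and this tends to zero.

The Appendix shows that

$$\iint_{y>0}|f_k'(x+iy)|^2\,dx\,dy\le Cj\,\delta^{-2j}. \tag{18}$$

Let $D_k(E)$ be the part of this integral over the strip $|x-E|\le2h_k$. Then

$$\int D_k(E)\,dE\le Ch_k\,j\,\delta^{-2j}\le Ck\,\delta^{(1-\kappa)k}.$$

Thus $\sum_kk^2D_k(E)$ is integrable, and $k^2D_k(E)\to0$ for almost every $E$.

For $z$ in the box, the disc of radius $\operatorname{Im}z$ centered at $z$ lies in the strip. The mean value inequality gives $|f_k'(z)|\le\sqrt{D_k(E)/\pi}\,/\operatorname{Im}z$. Integrate from $z$ vertically to the height $h_k$, and then horizontally to $z_k$. This yields

$$|f_k(z)-f_k(z_k)|\le\sqrt{D_k(E)}\,\big[1+\ln(h_k/g_k)\big]\le Ck\sqrt{D_k(E)}\to0,$$

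which proves Eq. (17).

### B. Later iterations

Fix $E$ satisfying Eq. (17), with $y_*=\operatorname{Im}m_*>0$, and let $0<\theta<y_*/4$. Choose $k$ so large that:

1. $|m_k-m_*|\le\theta$ on $Q(h_k,g_k)$;
2. $\pi\sum_{n\ge k}e_n/g_{n+1}\le\theta$;
3. $C\sum_{n\ge k}n\delta^{2n}\le h_k/2$, where $Cn\delta^{2n}$ is the bound (16) for $\operatorname{Im}z\ge g_{n+1}$;
4. $y_*/(2g_n)>1/t_{n,i}$ for all $n\ge k$ and all $i$.

Suppose that $|m_n-m_*|\le\theta'\le2\theta$ on $Q(h,g_n)$, where $n\ge k$ and $h\ge h_k/2$. Suppose also that a point $\omega_i$ from Eq. (15) satisfies $|\operatorname{Re}\omega_i-E|\le h$ and $\operatorname{Im}\omega_i\le h$. We show that $\omega_i\in Q(h,g_n)$.

The ratio $\operatorname{Im}m_n(x+iy)/y$ decreases with $y$. If $\operatorname{Im}\omega_i<g_n$, condition 4 would therefore give

$$\frac{\operatorname{Im}m_n(\omega_i)}{\operatorname{Im}\omega_i}\ge\frac{y_*}{2g_n}>\frac1{t_{n,i}} .$$

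This contradicts the inequality stated after Eq. (6). Hence $|m_n(\omega_i)-m_*|\le\theta'$.

By Eq. (16), this argument applies to every $z\in Q(h-Cn\delta^{2n},g_{n+1})$. On that box Eq. (15) gives

$$|m_{n+1}-m_*|\le\theta'+\pi e_n/g_{n+1}.$$

Induction, with conditions 1–3, yields

$$|m_n-m_*|\le2\theta\quad\text{on }Q(h_k/2,g_n),\qquad n\ge k. \tag{19}$$

For large $n$ the same argument applies to $z=E+iy$ with $y\to0$, because $|\omega_i-z|\le\sqrt{t_{n,i}}$. So the density of $\mu_n\boxplus\sigma_{t_{n,i}}$ at $E$ is within $2\theta/\pi$ of $\rho(E)$. As $\theta$ is arbitrary, this density converges to $\rho(E)$.

### C. Local statistics

We use the following theorem of Landon, Sosoe and Yau [14]. Let $V$ be a deterministic real symmetric $N\times N$ matrix with $\|V\|\le N^C$ and eigenvalue measure $\nu$. Suppose that

$$c\le\operatorname{Im}m_\nu(x+iy)\le C\qquad\text{for }|x-E|\le G,\quad g\le y\le10 .$$

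Suppose also that, for some $\varepsilon>0$,

$$N^{\varepsilon-1}\le g\le N^{-\varepsilon},\qquad G\le N^{-\varepsilon},\qquad gN^\varepsilon\le t\le N^{-\varepsilon}G^2 .$$

Then the correlation functions of $V+\sqrt tW$ at $E$, rescaled by $N$ times the density of $\nu\boxplus\sigma_t$ at $E$, converge weakly to those of the GOE bulk.

Take $V=H_n$, $N=b^n$, $g=g_n$, $G=\delta^{n/2}$ and $t=t_{n,i}$. The conditions on the scales hold because $1/b<\gamma<\delta^2$.

Equation (19), with $k$ fixed, gives the bounds on $\operatorname{Im}m_n$ for $y\le h_k/2$. For $h_k/2\le y\le10$ they follow because $y\operatorname{Im}m_n(x+iy)$ increases with $y$ and is at most one. The sign of $\lambda_i$ is irrelevant, since $W_n$ and $-W_n$ have the same law. Finally, the rescaling density tends to $\rho(E)$. This proves Theorem 1(iii).

## VI. EXAMPLES OF SPARSE GRAPHS

We now prove Theorem 2. The passage from total bandwidth to dimension is familiar from quasiperiodic operators [17].

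### A. Bands

Suppose that a symmetric matrix lies, in the operator order, between $\bigoplus(A-U)$ and $\bigoplus(A+U)$. Each summand is taken from a finite list of pairs $(A,U)$ with $U\ge0$. Define the bands

$$[E_j(A-U),\,E_j(A+U)],$$

where $E_j$ is the $j$th eigenvalue. The bands of one pair have total length $2\operatorname{tr}U$.

At an energy outside all the bands, the two comparison matrices have equal eigenvalue counts. By the min–max principle, this energy is not an eigenvalue of the matrix between them.

For each large $k$ we shall find at most $Cb^k$ bands, of total length at most $C\zeta^k$, that contain the levels of every $A_n$ with $n\ge k$ in the given window. They can be covered by $C(b^k+\zeta^k/s)$ intervals of length $s$. Choosing $(\zeta/b)^k$ comparable to $s$ gives $Cs^{-\bar d}$ intervals. For $n<k$ the same count is trivial. Both the spacing bound and the dimension bound follow.

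### B. Weak and strong coupling

Label the sites by $(u_1,\dots,u_n)$, where the first $k$ digits give the position within a copy of $A_k$. Put $B=A_n-A_k\otimes1$. Let $p_\alpha(v)$ be the sum of row $v$ of $c_\alpha$, so that $\sum_vp_\alpha(v)\le r$.

*Weak coupling.* The entries of $B$ are nonnegative. For $r\delta<1$ its row sums are at most

$$\sum_\alpha\sum_{l=k}^{n-1}\delta^l\prod_{i\le l}p_\alpha(u_i)\le\frac{\delta^k}{1-r\delta}\sum_\alpha\prod_{i\le k}p_\alpha(u_i)=:U(u_1,\dots,u_k).$$

Regard $U$ as a diagonal matrix. Then $-U\otimes1\le B\le U\otimes1$, and

$$\operatorname{tr}U\le\frac{M(r\delta)^k}{1-r\delta}.$$

The pair $(A_k,U)$ gives the required bands.

*Strong coupling.* Let $|E|\le R$ and $\delta^k\ge2(R+b)$. In each copy of $A_k$, let $S$ be the set of sites that have a bond of level $\ge k$. It is a union of some of the sets $(\operatorname{supp}p_\alpha)^k$. Hence $|S|\le Mr^k$, and there are at most $2^M$ possible sets $S$.

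By assumption, on the union of these sets $B$ is a direct sum of dimers with hopping at least $\delta^k$. All other bonds at these sites have level zero, and there are at most $b$ of them per site. So the restriction of $A_n-E$ to these sites has an inverse of norm at most $2\delta^{-k}$.

Let $A^S$ be $A_k$ with the sites of $S$ removed, and let $Y_S$ be the matrix of bonds between the remaining sites and $S$. If $E$ is an eigenvalue of $A_n$, the Schur complement shows that it is also an eigenvalue of a matrix between $\bigoplus(A^S-U^S)$ and $\bigoplus(A^S+U^S)$, where

$$U^S=2\delta^{-k}Y_SY_S^T,\qquad\operatorname{tr}U^S\le2bM(r/\delta)^k .$$

This again gives the required bands.

### C. Unfolded spacings

Let $r=1$, and let $n_k(E)$ count the levels of $A_k$ up to $E$. The last term of Eq. (1) has rank at most $M$, so $|n_{k+1}-bn_k|\le M$. The integrated density of states $F=\lim b^{-k}n_k$ therefore satisfies

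$$|n_k(E)-b^kF(E)|\le M/(b-1).$$

The unfolded spacing is the increase of $b^kF$ strictly between two consecutive levels, so it is at most $2M/(b-1)$. This standard rank argument completes the proof of Theorem 2. It excludes both the Poisson and the Wigner–Dyson spacing distributions, since they have unbounded support.

### D. Gasket, square and carpet

The extended gasket ($b=3$) and the extended square ($b=4$) have $c_{(x,y)}=|y\rangle\langle x|$. A site has a bond of level $l\ge1$ only if $u_1=\dots=u_l\ne u_{l+1}$, and this condition determines the bond. Both cases of Theorem 2 therefore apply, with

$$\bar d=\frac{\ln b}{\ln b+|\ln\delta|}<1\qquad\text{for every }\delta\ne1 .$$

The linearized system of Ref. [1] enters its overlapping regime at $\delta=1$ in both examples. The true spectrum has zero measure on both sides of this point.

The density of states is not smooth at $\delta=1$ either. For the gasket it is known to be atomic [4]. For the square, consider the function equal to $\pm1$ at the sites $(x\pm1,x)$, $x\in\mathbb Z_4$, and zero elsewhere. It is an eigenfunction of $A_2$ with energy $-\delta$. It vanishes at the outer corners $(x,x)$, so it survives in every copy of $A_2$ and produces an atom of mass at least $1/16$.

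The Sierpinski carpet has $b=8$ and $r=3$. Its weighted version has a spectrum of zero measure for $\delta<1/3$.

Theorem 2 is sharp in two basic cases. For $b=2$ and $c_\alpha=1$ the levels are $\sum_k\pm\delta^k$, and the dimension equals $\bar d$. For $b=2$, $c_{(x,y)}=|y\rangle\langle x|$ and $\delta=1$, the graph is a chain with spectrum $[-2,2]$.

## VII. SUMMARY AND DISCUSSION

For generic connections, spectral decimation takes the form of Eq. (7). It yields the power law (4) with an exact exponent, and a transition to Wigner–Dyson statistics at $\delta=b^{-1/2}$, where that exponent reaches one. For $b=2$ this is also the threshold suggested by avalanche arguments for spin systems [18].

For sparse connections, the power law holds as an upper bound throughout $r\delta<1$, whatever the detailed geometry. With one bond between neighboring blocks, there is no chaotic regime at any coupling.

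These results have limits. Theorem 1 requires dense connection matrices and an invertible building block, and it does not give the local statistics at the critical point. Theorem 2 gives only an upper bound on the exponent. Whether sparse graphs with $r>1$, such as the unweighted carpet, can be chaotic remains open.

## APPENDIX: DIRICHLET INTEGRAL

Put $D(\nu)=\iint_{y>0}|m_\nu'|^2\,dx\,dy$. Let $\Omega$ be the image of the upper half-plane under the injective map $z\mapsto\omega$ of Eq. (6). A conformal change of variables gives

$$D(\nu\boxplus\sigma_t)=\iint_\Omega|m_\nu'|^2\le D(\nu).$$

This is the decay of the $\dot H^{1/2}$ norm known for the associated nonlocal transport equation [16]. Since $D$ is convex, $D(\Phi_k\nu)\le D(\nu)$.

Now let $\nu$ be supported in $[-R,R]$, let $t\le1/2$, and put $J(\omega)=\int d\nu(x)/|x-\omega|^2$. Then

$$|m_\nu'|\le J,\qquad J<1/t\ \text{ on }\Omega,\qquad\int J(u+iv)\,du=\pi/v .$$

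We estimate $\iint_\Omega J^2$ in three regions.

- For $v\le t$, use $J<1/t$ when $|u|\le R+1$, and $J\le(|u|-R)^{-2}$ otherwise. The contribution is at most $(2R+2)/t+1$.
- For $t\le v\le1$, use $J^2\le J/t$. The contribution is at most $(\pi/t)\ln(1/t)$.
- For $v\ge1$, use $J^2\le J/v^2$. The contribution is at most $\pi/2$.

Thus $D(\nu\boxplus\sigma_t)\le C_R\,t^{-1}\ln(1/t)$. The supports of the $\mu_j$ are uniformly bounded, so $D(\Phi_j\mu_j)\le Cj\delta^{-2j}$ for large $j$. Monotonicity under the later maps gives Eq. (18).
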